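# Argument shift algebras as centralizers: a proof by two restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybnikov proved that, for generic $\mu$ in a Cartan subalgebra, the Mishchenko–Fomenko algebra $A_\mu$ is the Poisson centralizer of an explicit space of quadratic elements. We give a short proof that uses only textbook Lie theory. The centralizer restricts injectively to one affine space, and $A_\mu$ restricts surjectively to another of the same dimension. In a separate section we remove the genericity assumption: the theorem, and with it the uniqueness of the quantization of $A_\mu$, holds for every regular semisimple $\mu$.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with a nondegenerate invariant scalar product $(\,,)$. Fix a Cartan subalgebra $\mathfrak h$, with roots $\Delta$ and positive roots $\Delta_+$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$ and put $h_\alpha=[e_\alpha,e_{-\alpha}]$. Write $x=x_{\mathfrak h}+\sum_{\alpha\in\Delta}x_\alpha e_\alpha$ for $x\in\mathfrak g$. We identify $S(\mathfrak g)$ with $\mathbb C[\mathfrak g]$, so that the Poisson bracket is
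$$\{F,G\}(x)=(x,[\nabla F(x),\nabla G(x)]).$$

Throughout, $\mu\in\mathfrak h$ is regular. The algebra $A_\mu$ is generated by the derivatives $\partial_\mu^n\Phi$ of the invariants $\Phi\in S(\mathfrak g)^{\mathfrak g}$, or equivalently by the shifts $\Phi(x+t\mu)$, $t\in\mathbb C$. It is a graded subalgebra. Put
$$q_h(x)=\sum_{\alpha>0}\frac{\alpha(h)}{\alpha(\mu)}\,x_\alpha x_{-\alpha},\qquad Q_\mu=\{q_h: h\in\mathfrak h\},$$
and let $Z_\mu$ be the Poisson centralizer of $Q_\mu$ in $S(\mathfrak g)$.

**Theorem A.** *Suppose that*
$$\text{the numbers } 1/\alpha(\mu),\ \alpha\in\Delta_+,\ \text{are linearly independent over }\mathbb Q. \tag{$*$}$$
*Then $Z_\mu=A_\mu$. In particular, $Z_\mu=A_\mu$ for all $\mu$ outside a countable union of proper Zariski-closed subsets of $\mathfrak h$.*

### Previous results

The last sentence of Theorem A is the main theorem of Rybnikov [R1]. I know of no other proof, and later applications, such as [IMS], quote it in this generic form.

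Rybnikov first reduces to a single $\mu$ by a closedness argument in each degree. He degenerates the bracket to a constant one along a pencil of Poisson structures, and computes a centralizer there by a nonresonance argument. He then transports a bound on the transcendence degree back along the pencil. To conclude, he quotes two theorems:

- $A_\mu$ has transcendence degree $b=\frac12(\dim\mathfrak g+\operatorname{rk}\mathfrak g)$ (Mishchenko and Fomenko [MF]);
- $A_\mu$ is algebraically closed in $S(\mathfrak g)$ (Tarasov [T1]; another proof, using the codimension of the singular set, is due to Panyushev and Yakimova [PY]).

Rybnikov deduces that $A_\mu$ has at most one commutative lifting to $U(\mathfrak g)$ for generic $\mu$. For $\mathfrak{gl}_n$, Tarasov [T2] proved this for all regular $\mu\in\mathfrak h$.

### What is new

**A simpler proof (Section 2).** The new step is that an element of $Z_\mu$ is determined by its restriction to the "symmetric matrices" in $\mathfrak g$. This replaces the reduction in $\mu$, the pencil of brackets and the semicontinuity of the transcendence degree. Neither of the two theorems above is quoted. The only Lie-theoretic inputs beyond the basic theory of roots are Chevalley's restriction theorem and the representation theory of $\mathfrak{sl}_2$.

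The proof uses some known ideas, all of which are proved here. Lemma 1 is the Lax representation of [MF]. The eigenvalue computation in Lemma 2 is the one in [R1], and applying it to the lowest Taylor term at an equilibrium is a classical device of Poincaré. Lemma 3 is implicit in [T1] and is worked out by Kostant [K], using a recursion from [MF]. We need only the surjectivity in their result, and so avoid free generators of $S(\mathfrak g)^{\mathfrak g}$ and their degrees.

**A stronger theorem (Section 3).** One further computation, which is not needed for Theorem A, removes the genericity assumption. To my knowledge this result is new.

**Theorem B.** *$Z_\mu=A_\mu$ for every regular $\mu\in\mathfrak h$.*

Section 4 deduces the uniqueness of the lifting for every regular $\mu\in\mathfrak h$.

## 2. Proof of Theorem A

Let $\rho\in\mathfrak h$ take the value $1$ on every simple root. Let $\mathfrak g(k)$ be the $k$-eigenspace of $\operatorname{ad}\rho$, and let $e\in\mathfrak g(1)$ be the sum of the simple root vectors. We use two standard facts.

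**(F1)** *$[e,\mathfrak g(k)]=\mathfrak g(k+1)$ for $k\ge0$.* This holds because $e$ and $2\rho$ belong to an $\mathfrak{sl}_2$-triple.

**(F2)** *Every invariant $\Phi$ satisfies $[x,\nabla\Phi(x)]=0$, and every $h\in\mathfrak h$ equals $\nabla\Phi(\mu)$ for some invariant $\Phi$.* The first claim is infinitesimal invariance, and it gives $\nabla\Phi(\mu)\in\mathfrak h$. For the second, note that $\mu$ has trivial stabilizer in the Weyl group $W$. Take a polynomial on $\mathfrak h$ with gradient $h$ at $\mu$ and gradient $0$ at the other points of $W\mu$. Sum its $W$-translates, and extend the sum to an invariant on $\mathfrak g$ by Chevalley's theorem $\mathbb C[\mathfrak g]^{\mathfrak g}\cong\mathbb C[\mathfrak h]^W$.

We restrict functions to two affine spaces, both of dimension $b$:
$$\mathfrak p=\{x: x_\alpha=x_{-\alpha}\text{ for all }\alpha\},\qquad H=e+\bigoplus_{k\ge0}\mathfrak g(-k).$$
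For $\mathfrak{sl}_n$ with its standard root vectors, these are the traceless symmetric matrices and the traceless Hessenberg matrices with ones on the superdiagonal.

Put $\varphi_hx=\nabla q_h(x)=\sum_{\alpha\in\Delta}\frac{\alpha(h)}{\alpha(\mu)}x_\alpha e_\alpha$. Then
$$\{q_h,F\}(x)=([x,\varphi_hx],\nabla F(x)). \tag{1}$$
Thus $\{q_h,\cdot\}$ is differentiation along the vector field $[x,\varphi_hx]$.

**Lemma 1.** *$A_\mu\subset Z_\mu$.*

*Proof.* Since $[\mu,\varphi_hx]=[h,x]$, we have $[x,\varphi_hx]=[x+t\mu,\ \varphi_hx+th]$. By (F2), this vector is orthogonal to $\nabla\Phi(x+t\mu)$ for every invariant $\Phi$. ∎

**Lemma 2.** *Under $(*)$, the restriction $Z_\mu\to\mathbb C[\mathfrak p]$ is injective.*

*Proof.* Let $0\ne F\in Z_\mu$, and let $F_0(y)$ be the lowest nonzero homogeneous part of $F(\rho+y)$, $y\in\mathfrak g$. The vector field of $q_\rho$ at $\rho+y$ is $[\rho,\varphi_\rho y]+[y,\varphi_\rho y]$. It kills $F$, so its linear part kills $F_0$:
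$$\sum_{\alpha\in\Delta}\frac{\alpha(\rho)^2}{\alpha(\mu)}\,y_\alpha\frac{\partial F_0}{\partial y_\alpha}=0 .$$
This operator multiplies $f(y_{\mathfrak h})\prod y_\alpha^{n_\alpha}$ by $\sum_{\alpha>0}(n_\alpha-n_{-\alpha})\,\alpha(\rho)^2/\alpha(\mu)$. The $\alpha(\rho)$ are nonzero integers, so by $(*)$ this number vanishes only if $n_\alpha=n_{-\alpha}$ for all $\alpha$.

Hence $F_0$ is a nonzero polynomial in $y_{\mathfrak h}$ and the products $y_\alpha y_{-\alpha}$, and it remains nonzero when we set $y_{-\alpha}=y_\alpha$. Since $\rho\in\mathfrak p$, it follows that $F|_{\mathfrak p}\neq0$. ∎

**Lemma 3.** *The restriction $A_\mu\to\mathbb C[H]$ is surjective.*

*Proof.* Write the points of $H$ as $e+\sum_{j\ge0} z_j$ with $z_j\in\mathfrak g(-j)$. We show by induction on $k$ that each coordinate $(v,z_k)$, $v\in\mathfrak g(k)$, lies in the image.

By (F1), the map $T=-(\operatorname{ad}\mu)^{-1}\operatorname{ad}e:\mathfrak g(j)\to\mathfrak g(j+1)$ is onto for $j\ge0$. So by (F2), $v=T^k\nabla\Phi(\mu)$ for some invariant $\Phi$. Let $\Phi_j\in A_\mu$ be the part of degree $j$ of $\Phi(\mu+x)$, and put $v_j=\nabla\Phi_{j+1}(e)$. For $s\neq 0$, let $\sigma_s$ be the inner automorphism acting on $\mathfrak g(j)$ by $s^j$. It fixes $\mu$, so it preserves each $\Phi_j$, and
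$$\sum_j s^jv_j=\nabla\Phi(\mu+se)=\sigma_s\nabla\Phi(\mu+e).$$
Thus $v_j\in\mathfrak g(j)$. The sum commutes with $\mu+se$, which gives $v_{j+1}=Tv_j$. Hence $v_k=v$.

The map $s\sigma_s^{-1}$ fixes $e$, multiplies $z_j$ by $s^{j+1}$, and multiplies the value of $\Phi_{k+1}$ by $s^{k+1}$. So $\Phi_{k+1}|_H$ is homogeneous of weight $k+1$ when $z_j$ is given weight $j+1$. As $\nabla\Phi_{k+1}(e)=v$, this means that
$$\Phi_{k+1}|_H=(v,z_k)+(\text{a polynomial in }z_0,\dots,z_{k-1}).$$
The second term is zero for $k=0$, and lies in the image by induction for $k>0$. ∎

*Proof of Theorem A.* By Lemma 3, choose $a_1,\dots,a_b\in A_\mu$ that restrict to affine coordinates on $H$. Let $F\in Z_\mu$. By Lemma 1 we may subtract a polynomial in the $a_i$ and assume $F|_H=0$. We must show that $F=0$.

The $b+1$ functions $a_1,\dots,a_b,F$ lie in $Z_\mu$, and their restrictions to the $b$-dimensional space $\mathfrak p$ are algebraically dependent. By Lemma 2, they satisfy a nontrivial relation
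$$\sum_{i\ge0}R_i(a_1,\dots,a_b)\,F^i=0$$
on all of $\mathfrak g$. If $F\ne0$, we can cancel a power of $F$ and assume that the polynomial $R_0$ is nonzero. But restriction to $H$ gives $R_0=0$. So $F=0$, and $Z_\mu=A_\mu$.

Finally, a regular $\mu$ violates $(*)$ only if it is a zero of one of the countably many polynomials
$$\sum_{\alpha>0}m_\alpha\prod_{\beta>0,\ \beta\ne\alpha}\beta,\qquad 0\ne m\in\mathbb Z^{\Delta_+}.$$
Each of them is nonzero, as one sees by restricting it to $\ker\alpha$ for an $\alpha$ with $m_\alpha\neq0$. ∎

This completes the proof of Rybnikov's theorem. Lemma 2 used only $q_\rho$, so under $(*)$ the algebra $A_\mu$ is the centralizer of this single element.

## 3. Removing the genericity assumption

Condition $(*)$ entered only through Lemma 2. Theorem B therefore follows from the next lemma, whose proof is one step of Poincaré–Birkhoff normalization.

**Lemma 4.** *For every regular $\mu\in\mathfrak h$, the restriction $Z_\mu\to\mathbb C[\mathfrak p]$ is injective.*

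*Proof.* Let $0\ne F\in Z_\mu$, and let $\mathfrak m$ be the span of the root vectors. Choose $\gamma\in\mathfrak h$ satisfying two nonempty Zariski-open conditions:

- the polynomial $G(y)=F(\gamma+y)$ on $\mathfrak m$ is nonzero;
- the numbers $c_\alpha=\alpha(\gamma)/\alpha(\mu)$ satisfy $c_\alpha=c_\beta$ only for $\beta=\pm\alpha$.

Let $G_d$, of degree $d$, be the lowest nonzero homogeneous part of $G$. As in Lemma 2, it suffices to show that $G_d$ is a polynomial in the products $p_\alpha=y_\alpha y_{-\alpha}$.

**Step 1: two equations for $G$.** The vector field of $q_\mu$ is $[x,x-x_{\mathfrak h}]=[x_{\mathfrak h},x]$. It multiplies $f(x_{\mathfrak h})\prod x_\alpha^{n_\alpha}$ by $\sum n_\alpha\alpha(x_{\mathfrak h})$, and it kills $F$. So every monomial $y^n=\prod y_\alpha^{n_\alpha}$ of $G$ satisfies
$$\sum_{\alpha\in\Delta}n_\alpha\alpha=0. \tag{2}$$

The vector field of $q_\gamma$ at $\gamma+y$ is $[\gamma,\varphi_\gamma y]+[y,\varphi_\gamma y]$. Its $\mathfrak h$-component is $\sum_{\alpha\in\Delta}c_\alpha p_\alpha h_\alpha=0$. Hence $DG=0$, where $D$ is the derivation of $\mathbb C[\mathfrak m]$ given by
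$$Dy_\varepsilon=\omega_\varepsilon y_\varepsilon+[y,\varphi_\gamma y]_\varepsilon,\qquad \omega_\varepsilon=c_\varepsilon\,\varepsilon(\gamma)\qquad(\varepsilon\in\Delta).$$

**Step 2: removing the quadratic terms of $D$.** Fix a root $\varepsilon$ and put
$$P_\alpha=\alpha(\gamma-c_\varepsilon\mu)=\alpha(\mu)(c_\alpha-c_\varepsilon).$$
For a root $\alpha$, this vanishes exactly when $\alpha=\pm\varepsilon$. If roots $\beta_1,\dots,\beta_r$ have sum $\varepsilon$, then
$$\sum_i P_{\beta_i}=0,\qquad \sum_i c_{\beta_i}P_{\beta_i}=\sum_i\omega_{\beta_i}-\omega_\varepsilon. \tag{3}$$
The second identity follows from $c_\alpha P_\alpha=\omega_\alpha-c_\varepsilon\alpha(\gamma)$.

Summing over ordered pairs of roots, define
$$u_\varepsilon=y_\varepsilon+\sum_{\alpha+\beta=\varepsilon}\frac{[e_\alpha,e_\beta]_\varepsilon}{2P_\alpha}\,y_\alpha y_\beta .$$
Here $\alpha\neq\pm\varepsilon$, because $0$ and $2\varepsilon$ are not roots. By (3) we have $P_\beta=-P_\alpha$, so the coefficients are symmetric in $\alpha,\beta$. Also by (3), $\omega_\alpha+\omega_\beta-\omega_\varepsilon=P_\alpha(c_\alpha-c_\beta)$. The quadratic part of $Du_\varepsilon-\omega_\varepsilon u_\varepsilon$ is therefore
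$$\sum_{\alpha+\beta=\varepsilon}\Big(c_\beta+\frac{c_\alpha-c_\beta}2\Big)[e_\alpha,e_\beta]_\varepsilon\,y_\alpha y_\beta,$$
which vanishes by antisymmetry. Using $[y,\varphi_\gamma y]=\frac12\sum_{\beta,\delta}(c_\delta-c_\beta)y_\beta y_\delta[e_\beta,e_\delta]$, we obtain $Du_\varepsilon=\omega_\varepsilon u_\varepsilon+C_\varepsilon(y)$, where
$$C_\varepsilon(y)=\sum_{\substack{\alpha+\beta+\delta=\varepsilon\\ \alpha\ne\pm\varepsilon}}\frac{c_\delta-c_\beta}{2P_\alpha}\,[e_\alpha,[e_\beta,e_\delta]]_\varepsilon\;y_\alpha y_\beta y_\delta . \tag{4}$$

**Step 3: the resonant cubic terms.** Let $C^0_\varepsilon$ be the sum of the terms of (4) with $\omega_\alpha+\omega_\beta+\omega_\delta=\omega_\varepsilon$. For these terms, (3) reads
$$P_\alpha+P_\beta+P_\delta=0,\qquad c_\alpha P_\alpha+c_\beta P_\beta+c_\delta P_\delta=0. \tag{5}$$

If none of $\alpha,\beta,\delta$ is $\pm\varepsilon$, then (5) gives
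$$\frac{c_\delta-c_\beta}{P_\alpha}=\frac{c_\alpha-c_\delta}{P_\beta}=\frac{c_\beta-c_\alpha}{P_\delta}.$$
The scalar factor in (4) is then invariant under cyclic permutations, so these terms cancel by the Jacobi identity.

If $\delta=\pm\varepsilon$, then (5) gives $P_\beta=-P_\alpha\ne0$ and $c_\beta=c_\alpha$. This forces $\beta=-\alpha$, and hence $\delta=\varepsilon$. Conversely, every triple $(\alpha,-\alpha,\varepsilon)$ with $\alpha\ne\pm\varepsilon$ occurs in $C_\varepsilon^0$, with scalar factor $-1/(2\alpha(\mu))$. The terms with $\beta=\pm\varepsilon$ contribute the same amount. Pairing $\alpha$ with $-\alpha$, we get
$$C^0_\varepsilon=-\sum_{\alpha\ne\pm\varepsilon}\frac{[e_\alpha,[e_{-\alpha},e_\varepsilon]]_\varepsilon}{\alpha(\mu)}\,p_\alpha y_\varepsilon=-\sum_{\alpha>0,\ \alpha\ne\pm\varepsilon}\frac{\varepsilon(h_\alpha)}{\alpha(\mu)}\,p_\alpha y_\varepsilon . \tag{6}$$

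**Step 4: conclusion.** The $u_\varepsilon$ are formal coordinates at $0\in\mathfrak m$. So $G(y)=K(u)$ for a power series $K=K_d+K_{d+1}+\cdots$ with $K_d=G_d$. Put $D_0=\sum_\varepsilon\omega_\varepsilon u_\varepsilon\,\partial/\partial u_\varepsilon$. Since $Du_\varepsilon=\omega_\varepsilon u_\varepsilon+C_\varepsilon(u)+O(u^4)$, the parts of degrees $d$ and $d+2$ of the equation $DG=0$ are
$$D_0K_d=0,\qquad D_0K_{d+2}+\sum_\varepsilon C_\varepsilon(u)\frac{\partial K_d}{\partial u_\varepsilon}=0 .$$
The operator $D_0$ is diagonal on monomials. Project the second equation to $\ker D_0$. This removes $D_0K_{d+2}$ and, by the first equation, replaces $C_\varepsilon$ by $C_\varepsilon^0$. Thus the operator $\sum_\varepsilon C^0_\varepsilon(y)\,\partial/\partial y_\varepsilon$ kills $G_d$.

For a monomial $y^n$, put $m_\alpha=n_\alpha-n_{-\alpha}$ for $\alpha>0$. If $y^n$ occurs in $G_d$, then (2) gives $\sum_{\varepsilon\neq\pm\alpha}n_\varepsilon\varepsilon=-m_\alpha\alpha$. So by (6), the operator multiplies $y^n$ by
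$$L_m=\sum_{\alpha>0}m_\alpha\frac{\alpha(h_\alpha)}{\alpha(\mu)}\,p_\alpha .$$
Group the monomials of $G_d$ according to $m$, writing $G_d=\sum_mG_{d,m}$. Multiplication by $p_\alpha$ does not change $m$, so $L_mG_{d,m}=0$ for each $m$. Since $\alpha(h_\alpha)\ne0$, we have $L_m\ne0$ whenever $m\neq0$. Hence $G_d=G_{d,0}$, which is a polynomial in the $p_\alpha$. ∎

## 4. Uniqueness of the quantization

**Corollary.** *For every regular $\mu\in\mathfrak h$, there is at most one commutative subalgebra $\mathcal A\subset U(\mathfrak g)$ with $\operatorname{gr}\mathcal A=A_\mu$. Such a subalgebra is the centralizer $\mathcal Z$ of the elements*
$$\hat q_h=\sum_{\alpha>0}\frac{\alpha(h)}{\alpha(\mu)}\,e_\alpha e_{-\alpha}\in U(\mathfrak g),\qquad h\in\mathfrak h.$$

Such a subalgebra exists by [R2]. The deduction below follows [R1], where the lifting of the quadratic part is quoted from Vinberg [V].

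*Proof.* Given $h\in\mathfrak h$, choose an invariant $\Phi$ with $\nabla\Phi(\mu)=h$, and define $\Phi_j\in A_\mu$ as in Lemma 3. Then $\Phi_1=h$, so $\mathfrak h\subset A_\mu$. The linear part of $[\mu+x,\nabla\Phi(\mu+x)]=0$ gives
$$[\mu,\nabla\Phi_2(x)]=[h,x]=[\mu,\nabla q_h(x)].$$
So $\Phi_2-q_h\in S^2(\mathfrak h)$, and $q_h\in A_\mu$.

It follows that $\mathcal A$ contains the constants, $\mathfrak h$, and an element $\hat q_h+z$ with $z\in\mathfrak g$. Both this element and $\hat q_h$ commute with $\mathfrak h$, so $z\in\mathfrak h$ and $\hat q_h\in\mathcal A$. Therefore $\mathcal A\subset\mathcal Z$. Taking symbols and using Theorem B gives
$$\operatorname{gr}\mathcal Z\subset Z_\mu=A_\mu=\operatorname{gr}\mathcal A .$$
Hence $\mathcal A=\mathcal Z$. ∎
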